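\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newtheorem{assumption}{A\hspace*{-3pt}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Approximate independence in total variation under informative selection from a finite population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a sample of size $n$ is drawn from an i.i.d.\ finite population by an informative design. Sample likelihood methods analyze the selected responses as though they were still independent. We show that second-order inclusion probabilities control the error of this approximation for all strongly Rayleigh designs, a class that contains stratified, rejective, Sampford, Pareto, ordered pivotal and determinantal sampling. If the inclusion probabilities stay away from one, the squared Hellinger distance to Poisson sampling is, up to dimension-free constants, the sum of the squared correlations of the inclusion indicators, truncated at one. For fixed-size designs, the distance of $m$ sampled values from independence is likewise determined by the law of two of them, up to a logarithmic factor that appears only when $m/n\to1$. As a consequence, under selection proportional to size, with vanishing sampling fraction and finite mean square contingency between design variable and response, the entire sample is asymptotically i.i.d.\ in total variation if and only if its empirical c.d.f.\ has asymptotically binomial variance. Examples show the scope and the limits of the criteria.
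\end{abstract}

\section{Introduction}

Let the responses in a finite population of size $N$ be independent and identically distributed (i.i.d.), and let a sample of size $n$ be chosen by a design that depends on these responses or on variables related to them. A selected response then follows the \emph{sample distribution}, a weighted version of the superpopulation law, and different selected responses are usually dependent. The sample likelihood approach of Pfeffermann, Krieger and Rinott \cite{PKR}, reviewed in \cite{PS}, corrects for the weighting and ignores the dependence. Its usual justification is the result in \cite{PKR} that, for several designs, the joint density of the sample factorizes as $N\to\infty$ with $n$ fixed. Large-sample inference, however, needs $n\to\infty$.

Later work has let $n$ grow for particular kinds of statistics. Bonn\'ery, Breidt and Coquet proved a Glivenko--Cantelli theorem under conditions on first and second-order inclusion probabilities \cite{BBC12}, and then obtained the asymptotics of the maximum sample likelihood estimator \cite{BBC18}. Functional limit theorems for weighted empirical processes are given by Boistard \emph{et al.}\ \cite{BLR} and by Han and Wellner \cite{HW}; see Popov \cite{Popov} for a correction to the latter.

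In this paper we return to the joint law of the sample, and ask whether its total variation distance from an i.i.d.\ law tends to zero. If it does, every estimator, test, bootstrap or posterior computed from the selected responses behaves asymptotically as it would under independence. One would like to decide the question from first and second-order inclusion probabilities. For arbitrary designs this is impossible (Section~\ref{sec:fail}; see also Chen \cite{Chen}). We show that it becomes possible for the strongly Rayleigh designs of Borcea, Br\"and\'en and Liggett \cite{BBL}, which include many of the standard unequal probability designs (Br\"and\'en and Jonasson \cite{BJ}).

Theorems~\ref{T1} and~\ref{T2} are two-sided finite-sample inequalities. They compare a design with Poisson sampling, and a fixed-size sample with independent draws. Both say that the total amount of dependence is comparable to the sum of the dependence in pairs. Theorem~\ref{T3} deduces a necessary and sufficient condition for an informative sample of any size $n=o(N)$ to be asymptotically i.i.d. The condition involves only the variance of the empirical cumulative distribution function (c.d.f.) studied in \cite{BBC12}.

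The closest earlier results known to us are the following. Stein--Chen bounds for negatively related indicators \cite[Chapter~10]{BHJ} involve the sum of the absolute covariances. For a fixed-size design they reach subsamples of size $o(\sqrt n)$, whereas the sum of squares used here reaches $o(n)$ under the usual covariance condition. Diaconis and Freedman \cite{DF} treat simple random sampling. Han and Niles-Weed \cite{HNW} treat randomly permuted independent variables, a special case of the samples in Theorem~\ref{T2}; they bound the stronger $\chi^2$ divergence in terms of a channel capacity. For Gaussian vectors, total variation is known to be comparable to a Hilbert--Schmidt norm \cite{DMR}. We are not aware of an earlier analogue for strongly Rayleigh measures.

Our proofs reveal the sample one step at a time and follow the conditional covariance matrix, as in the localization schemes of Chen and Eldan \cite{CE}. Two known properties of stable polynomials, from \cite{Branden} and \cite{BGLS}, turn out to keep this matrix small.

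\section{Results}

\subsection{Asymptotic framework and assumptions}

We write $H^2(P,Q)=1-\int\sqrt{\mathrm dP\,\mathrm dQ}$ for the squared Hellinger distance, so that $H^2\le\TV\le\sqrt2H$, and $\chi^2(P\|Q)=\int(\mathrm dP/\mathrm dQ-1)^2\,\mathrm dQ$. The letter $C$ denotes absolute constants.

A \emph{design} is the law of a vector of inclusion indicators $I=(I_1,\dots,I_N)\in\{0,1\}^N$. We put $S=\{k:I_k=1\}$, $\pi_k=\E I_k$ and $\Delta_{k\ell}=\Cov(I_k,I_\ell)$. Units with $\pi_k=0$ are discarded.

\begin{definition}
A real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary parts. A design is \emph{strongly Rayleigh} if $\E\prod_kz_k^{I_k}$ is stable. An exchangeable vector $(X_1,\dots,X_n)$ with coordinates in a standard Borel space is a \emph{strongly Rayleigh sample} if, for every finite measurable partition, the generating polynomial of the cell counts is stable.
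\end{definition}

Simple random, rejective, Sampford, Pareto, ordered pivotal and determinantal designs are strongly Rayleigh \cite{BBL,BJ}. The property is preserved by independent sampling in strata, by conditioning on indicators, and by independent thinning. The labels selected by a fixed-size strongly Rayleigh design, listed in random order, form a strongly Rayleigh sample. So do independent random values attached to these labels, because attaching them replaces each variable $z_k$ by a convex combination of new variables.

\begin{definition}
The \emph{dependence index} of a design is
\[
D=\sum_{k\ne\ell}\frac{\Delta_{k\ell}^2}{\pi_k\pi_\ell}.
\]
\end{definition}

For the asymptotic statements we use a sequence of populations indexed by $\gamma$, as in \cite{BBC12}, and usually omit the index. The pairs $(Y_k,Z_k)$ are i.i.d.\ with a fixed law. The response $Y_k$ is real, and the design variable $Z_k$ takes values in a standard Borel space. It may contain $Y_k$. Let $\G$ be generated by $Z_1,\dots,Z_N$ and by any preliminary randomization independent of the population, such as an ordering of the frame. The quantities $\pi_k$, $\Delta_{k\ell}$ and $D$ are then computed given $\G$.

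\setcounter{assumption}{-1}
\begin{assumption}\label{A0}
Given $\G$, the vector $I$ is independent of the responses, and its law is strongly Rayleigh.
\end{assumption}

\begin{assumption}[Selection proportional to size]\label{A1}
The sample size $n\ge2$ is nonrandom, and $\pi_k=nw(Z_k)/\sum_\ell w(Z_\ell)$ for a fixed function $w$ bounded away from $0$ and $\infty$.
\end{assumption}

\begin{definition}
Let $\mu(\mathrm dz)=w(z)\Pp(Z_1\in\mathrm dz)/\E w$, where $\E w=\E w(Z_1)$, and let $K(z,\cdot)$ be the law of $Y_1$ given $Z_1=z$. The \emph{sample distribution} is $Q=\int K(z,\cdot)\,\mu(\mathrm dz)$, and $F_s$ is its c.d.f. We write $P_\gamma$ for the unconditional law of the selected responses listed in random order, and $F_\gamma$ for their empirical c.d.f.
\end{definition}

\begin{remark}[relation to the exact sample distribution]
Under A\ref{A1}, the law of one selected response has density $1+O(N^{-1})$ with respect to $Q$. The two $n$-fold product laws are therefore at total variation distance $o(1)$, and either can serve as the reference.
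\end{remark}

The last assumption is needed only in Theorem~\ref{T3}.

\begin{assumption}[Finite mean square contingency]\label{A2}
$\kappa=\int\chi^2(K(z,\cdot)\|Q)\,\mu(\mathrm dz)<\infty$.
\end{assumption}

This holds, for example, if $(Y_1,Z_1)$ is a nondegenerate bivariate normal or lognormal pair. It also holds whenever the response takes finitely many values, even if the design uses the response itself. It fails for $Z_k=Y_k$ with a continuous law; that case is covered by Corollaries~\ref{C1} and~\ref{C2} and by Result~\ref{R1}.

\subsection{Distance from independence}

The next two theorems involve no superpopulation model. All proofs are in the Appendix.

\subsubsection{Comparison with Poisson sampling}

Let $R_r$ be the Poisson design, with independent indicators of means $r_k$.

\begin{theorem}\label{T1}
Let $P$ be a strongly Rayleigh design. For any $r\in(0,1)^N$, with $v_k=r_k(1-r_k)$,
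\begin{equation}\label{eq:T1a}
H^2(P,R_r)\le C\biggl\{\sum_k\frac{(\pi_k-r_k)^2}{v_k}+\sum_{k\ne\ell}\frac{\Delta_{k\ell}^2}{v_kv_\ell}\biggr\}.
\end{equation}
If $\max_k\pi_k\le1-\delta$ with $\delta>0$, then
\begin{equation}\label{eq:T1b}
\frac{D}{40+2D}\le H^2(P,R_\pi)\le\frac{C}{\delta^2}\,D,
\qquad \TV(P,R_\pi)\ge1-\frac{40}{D}.
\end{equation}
\end{theorem}

For fixed $\delta$, a sequence of such designs is thus asymptotically Poisson if and only if $D\to0$.

\subsubsection{Comparison with independent draws}

For samples of fixed size, the natural comparison is with a fixed number of independent draws. Given a strongly Rayleigh sample, put
\[
c[h]=-\Cov\bigl(h(X_1),h(X_2)\bigr).
\]
This quadratic form is nonnegative (Lemma~\ref{L:mono}). For a probability measure $Q$, let $\|c\|$ and $\tr c$ be its Hilbert--Schmidt norm and its trace on $L_2(Q)$, both infinite if the form is unbounded.

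\begin{theorem}\label{T2}
Let $(X_1,\dots,X_n)$ be a strongly Rayleigh sample, and let $P_m$ be the law of $(X_1,\dots,X_m)$. For $2\le m\le n$ put $\Lambda=\sum_{i=1}^{m-1}n/(n-i)$. Then, for any probability measure $Q$,
\begin{equation}\label{eq:T2a}
H^2(P_m,Q^m)\le C\bigl\{m\chi^2(P_1\|Q)+\min\bigl(\Lambda^2\|c\|^2,\ m\tr c\bigr)\bigr\}.
\end{equation}
Moreover, with $s=\binom m2\chi^2(P_2\|P_1^2)$,
\begin{equation}\label{eq:T2b}
\frac{s}{36+2s}\le H^2(P_m,P_1^m)\le C\Bigl(\frac\Lambda m\Bigr)^2s,
\qquad\TV(P_m,P_1^m)\ge1-\frac{36}{s}.
\end{equation}
\end{theorem}

We have $\Lambda/m\le\min\{n/(n-m+1),\,1+\log n\}$. Hence $H^2(P_m,P_1^m)$ is of exact order $\min(1,s)$ whenever $m/n$ is bounded away from one. For $m=n$ the two bounds in \eqref{eq:T2b} differ by a factor of order $\log^2n$, and we do not know whether a logarithm is needed. The trace bound in \eqref{eq:T2a} has no such factor.

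For the labels selected by a design of size $n$, the law $P_1^n$ is that of sampling with replacement, and
\begin{equation}\label{eq:labels}
(n-1)^2\chi^2(P_2\|P_1^2)=D-1+\sum_k\pi_k^2 .
\end{equation}
So for fixed-size designs with small inclusion probabilities, the relevant value of $D$ is $1$ rather than $0$.

\subsection{Asymptotic independence of the informative sample}

\begin{theorem}\label{T3}
Assume \textup{A\ref{A0}--A\ref{A2}}, $n\to\infty$ and $n/N\to0$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\TV(P_\gamma,Q^n)\to0$;
\item[\textup{(ii)}] $n\Var F_\gamma(\alpha)\to F_s(\alpha)\{1-F_s(\alpha)\}$ for every $\alpha\in\mathbb R$.
\end{itemize}
Both hold if $D\to1$ in probability.
\end{theorem}

No central limit theorem for the design is assumed, nor any condition on inclusion probabilities of order three or more, nor any rate for $n/N$.

The two corollaries below follow from Theorems~\ref{T1} and~\ref{T2} and do not use A\ref{A2}. In both, $C'$ depends only on $\sup w/\inf w$ and, in the first, on $\delta$.

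\begin{corollary}\label{C1}
Assume \textup{A\ref{A0}}, \textup{A\ref{A1}} and $n\sup w/(N\E w)\le1-\delta$. Keep each selected response $y$ independently with probability $t(y)$, and suppose that $\nu=n\int t\,\mathrm dQ>0$. Let $P^t$ be the law of the responses kept, in random order. Let $Q^t$ be the law of an i.i.d.\ sample from $t\,\mathrm dQ/\int t\,\mathrm dQ$ with an independent $\operatorname{Binomial}(N,\nu/N)$ size.
\begin{itemize}
\item[\textup{(a)}] If $t$ is constant, then $H^2(P^t,Q^t)\le C'\{\nu/N+(\nu/n)^2\E D\}$.
\item[\textup{(b)}] If $|\Delta_{k\ell}|\le B\pi_k\pi_\ell/n$ for all $k\ne\ell$, then $H^2(P^t,Q^t)\le C'\{\nu/N+B^2(\nu/n)^2\}$.
\end{itemize}
\end{corollary}

Conditions like the one in (b) are customary in survey asymptotics; see, for example, \cite{BLR}. Under it, the responses falling in any set of vanishing $Q$-probability are asymptotically i.i.d., even at a positive sampling fraction. This applies to sample extremes and to the observations in a kernel window.

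\begin{corollary}\label{C2}
Under \textup{A\ref{A0}} and \textup{A\ref{A1}},
\[
H^2(P_\gamma,Q^n)\le C'\biggl\{(1+\log n)^2\,\E\Bigl(D-1+\sum_k\pi_k^2\Bigr)+\frac{n^2}{N}\biggr\}.
\]
\end{corollary}

\section{Examples}

\subsection{Rejective and Sampford sampling}

For rejective sampling, H\'ajek \cite[Theorem~5.2]{Hajek} proved that
\[
-\Delta_{k\ell}=d^{-1}\pi_k(1-\pi_k)\pi_\ell(1-\pi_\ell)\{1+o(1)\}
\]
uniformly in $k\neq\ell$ as $d=\sum_k\pi_k(1-\pi_k)\to\infty$. Under A\ref{A1} with $n\to\infty$ and $n/N\to0$, it follows that $D\to1$, and Theorem~\ref{T3} applies if A\ref{A2} holds.

Rejective and Sampford sampling, both considered in \cite{PKR}, have explicit sample probabilities. This allows us to treat length-biased selection, where A\ref{A2} fails, and to show that the range $n=o(N)$ cannot be enlarged.

\begin{result}\label{R1}
Let $Z_k=Y_k$, let $w$ be as in \textup{A\ref{A1}}, and suppose that $n\to\infty$ and $n/N\to\tau$. Put $\pi(y)=\tau w(y)/\E w$ and assume that $\sup\pi<1$. Let the design be Sampford sampling with probabilities $p_k=nw(Y_k)/\sum_\ell w(Y_\ell)$, or Poisson sampling with these probabilities conditioned on size $n$. (If $\max_kp_k\ge1$, any design of size $n$ may be used.) Then
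\[
\TV(P_\gamma,Q^n)\to\TV\bigl(\mathcal N(0,\sigma^2),\mathcal N(0,1)\bigr),
\qquad\sigma^2=1-\frac{\Var_Q\pi}{1-\int\pi\,\mathrm dQ}.
\]
Unless $w(Y_1)$ is degenerate, the sample is therefore asymptotically i.i.d.\ from $Q$ if and only if $n=o(N)$.
\end{result}

\subsection{Endogenous stratification}

Suppose that $J$ strata are formed in any way from the design variables, for instance from the order statistics of the responses as in \cite{BBC12}. Draw a simple random sample of size $n_j$ from the $N_j$ units of stratum $j$, with $1\le n_j\le(1-\delta)N_j$. Then
\[
D=\sum_{j=1}^J\Bigl(1-\frac{n_j}{N_j}\Bigr)^2\frac{N_j}{N_j-1}
\]
is of order $J$. Thinning at a constant rate $t$ multiplies $D$ by $t^2$. By Theorem~\ref{T1}, the thinned design is asymptotically Poisson exactly when its expected size is $o(n/\sqrt J)$. Under proportional allocation, Corollary~\ref{C1} shows that the responses in such a subsample are asymptotically i.i.d.

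The whole sample can be far from i.i.d., however small the sampling fraction. Split the population at the median of a continuous real $Z$, draw $n/2$ units from each half, and let $n/N\to0$. If $F_1$ and $F_2$ are the response c.d.f.'s below and above the median of $Z$, then
\[
n\Var F_\gamma\to F_s(1-F_s)-\tfrac14(F_1-F_2)^2 .
\]
Condition (ii) of Theorem~\ref{T3} fails unless $F_1=F_2$.

\subsection{Pivotal sampling from an unsorted frame}

Apply ordered pivotal sampling in the order of the labels, under A\ref{A1} and A\ref{A2}, with $n\to\infty$ and $n/N\to0$. Lay the units end to end with lengths $\pi_k$, and let block $i$ consist of those lying inside $[i-1,i]$. At most one unit of a block is selected, and one is selected with probability at least $1-2\max_k\pi_k$. Given which blocks and which boundary units are chosen, the draws within blocks are independent and proportional to $\pi_k$ (Chauvet \cite{Chauvet}).

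Each block consists of order $N/n$ consecutive i.i.d.\ units. By the law of large numbers, the average within-block variance of a bounded function of $Z$ tends to its variance under $\mu$. This gives $\liminf n\Var F_\gamma\ge F_s(1-F_s)$. The reverse inequality for the upper limit always holds, by \eqref{eq:var} below. So the whole sample is asymptotically i.i.d., although $D$ is at least of order $n$.

\subsection{Determinantal designs}

For a determinantal design with Hermitian kernel $L$ (Loonis and Mary \cite{LM}), $\pi_k=L_{kk}$ and $\Delta_{k\ell}=-|L_{k\ell}|^2$. If the $L_{kk}$ stay away from one, Theorem~\ref{T1} gives
\[
H^2(P,R_\pi)\asymp\min\biggl\{1,\sum_{k\ne\ell}\frac{|L_{k\ell}|^4}{L_{kk}L_{\ell\ell}}\biggr\}.
\]

These designs also show that the reference law in Theorem~\ref{T1} cannot be replaced by rejective sampling. Let $G$ be a symmetric conference matrix: it has zero diagonal, other entries $\pm1$, and $G^2=(N-1)\mathrm{Id}$. Take $L=(\mathrm{Id}+G/\sqrt{N-1})/2$. Like the other equiangular frame designs in \cite{LM}, this design has the first and second-order inclusion probabilities of simple random sampling, here with $n=N/2$. Put $x_k=2I_k-1$ and
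\[
U=\sum_{j<k<\ell}G_{jk}G_{k\ell}G_{\ell j}\,x_jx_kx_\ell .
\]
Under the determinantal design, $\E\prod_{k\in T}x_k=(N-1)^{-|T|/2}\det G_T$, so $\E U=2\binom N3(N-1)^{-3/2}$. Under simple random sampling, $\E U=0$. Under both, $\E\prod_{k\in T}x_k=O(N^{-|T|/2})$ for $|T|\le6$, so $\E U^2=O(N^3)$. By Lemma~\ref{L:test}, the two designs remain at a positive Hellinger distance.

\subsection{A design that is not strongly Rayleigh}\label{sec:fail}

Label $N=2^d-1$ units by the nonzero vectors of $\mathbb F_2^d$, choose $\xi\in\mathbb F_2^d$ uniformly, and put $I_k=\langle k,\xi\rangle$. The indicators are pairwise independent, so $D=0$. Only $N+1$ samples are possible, so the distance to Poisson sampling tends to one. Nonpositive covariances alone are therefore not enough for Theorem~\ref{T1}.

\section{Conclusion}

For strongly Rayleigh designs, the dependence among all the selected units is controlled by the dependence in pairs. The independence assumption behind the sample likelihood can therefore be checked, in total variation and with growing sample size, by a variance calculation. Two questions are left open. One is whether the logarithm in Theorem~\ref{T2} can be removed. The other is whether inclusion probabilities of some fixed higher order determine closeness to rejective sampling. Designs outside the strongly Rayleigh class, such as general systematic sampling, are not covered.

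\appendix

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We begin with two lemmas on distances and three on stable polynomials. The upper bounds are then proved by constructing potentials, and the lower bounds by using quadratic test statistics.

\subsection{Preliminary lemmas}

The first lemma is a stopping argument of the kind used for Hellinger processes \cite[Chapter~V]{JS}.

\begin{lemma}\label{L:stop}
Let $(X_1,\dots,X_m)$ have law $P$ on a finite product space, and let $R=R_1\otimes\dots\otimes R_m$. Write $\E_j$ for expectation given $X_1,\dots,X_j$, and $\chi_j^2$ for the $\chi^2$ divergence of the conditional law of $X_{j+1}$ from $R_{j+1}$. Let $\Phi_j\ge0$ be adapted, and let $\eta,a>0$. Suppose that
\[
\E_j\min(\Phi_{j+1},\eta)\le\Phi_j-a\chi_j^2
\qquad\text{whenever $j<m$ and }\Phi_0,\dots,\Phi_j<\eta .
\]
Then $H^2(P,R)\le(2/\eta+1/a)\Phi_0$.
\end{lemma}

\begin{proof}
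Let $T$ be the first $j$ with $\Phi_j\ge\eta$, or $m$ if there is none. Summing the hypothesis gives
\[
\eta\,\Pp(T<m)+a\,\E\sum_{j<T}\chi_j^2\le\Phi_0 .
\]
Let $\widetilde P$ follow $P$ up to time $T$ and $R$ afterwards. Then $H^2(P,\widetilde P)\le\TV(P,\widetilde P)\le\Phi_0/\eta$. By the chain rule for relative entropy, $2H^2(\widetilde P,R)\le\mathrm{KL}(\widetilde P\|R)\le\Phi_0/a$. The triangle inequality for $H$ finishes the proof.
\end{proof}

\begin{lemma}\label{L:test}
Suppose that the means of a statistic $U$ under $P$ and $R$ differ by $\Gamma>0$, and that its two variances add up to $V$. Then $H^2(P,R)\ge\Gamma^2/(4V+2\Gamma^2)$ and $\TV(P,R)\ge1-4V/\Gamma^2$.
\end{lemma}

\begin{proof}
Center $U$ at the midpoint of its two means. By the Cauchy--Schwarz inequality,
\[
\Gamma^2\le2H^2\int U^2(\sqrt{\mathrm dP}+\sqrt{\mathrm dR})^2\le4H^2(V+\Gamma^2/2).
\]
The second bound follows from Chebyshev's inequality for the test based on the sign of $U$.
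\end{proof}

We use the following known facts. A nonzero partial derivative of a stable polynomial is stable. The homogenization of a stable polynomial with nonnegative coefficients is stable \cite{BBL}. A multiaffine stable polynomial $g$ satisfies
\begin{equation}\label{eq:ray}
\partial_ig\,\partial_jg-g\,\partial_i\partial_jg\ge0\qquad\text{on all of }\mathbb R^N
\end{equation}
(Br\"and\'en \cite{Branden}).

\begin{lemma}\label{L:three}
Consider a strongly Rayleigh design and distinct units $i,j,k$ with $0<\pi_k<1$. Put
\[
\theta_{ij}=\E(I_i-\pi_i)(I_j-\pi_j)(I_k-\pi_k),\qquad y=\frac{I_k-\pi_k}{\pi_k(1-\pi_k)}.
\]
Then $\Delta_{ij}\le0$, $\theta_{ij}^2\le4|\Delta_{ij}\Delta_{ik}\Delta_{jk}|$, and
\[
\E[I_i\mid I_k]=\pi_i+\Delta_{ik}y,\qquad
\Cov(I_i,I_j\mid I_k)=\Delta_{ij}+\theta_{ij}y-\Delta_{ik}\Delta_{jk}y^2 .
\]
\end{lemma}

\begin{proof}
For real $t$, reweight the design by $\omega=1+t(I_k-\pi_k)$, which has mean one but may be negative. The reweighted mean of $I_i$ is $\pi_i+\Delta_{ik}t$. The reweighted covariance of $I_i$ and $I_j$ is $\Delta_{ij}+\theta_{ij}t-\Delta_{ik}\Delta_{jk}t^2$. The two possible values of $y$, used as $t$, give the two conditional laws.

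Except for one value of $t$, the weight $\omega$ is proportional to $z^{I_k}$ for some real $z$. Apply \eqref{eq:ray} with $z_k=z$ and all other variables equal to one. It shows that the reweighted covariance is nonpositive, and by continuity this holds for all $t$. Taking $t=0$ gives the first inequality, and taking the discriminant gives the second.
\end{proof}

In the next two lemmas, $(X_1,\dots,X_n)$ is a strongly Rayleigh sample from a finite set, $q$ is the law of $X_1$, and $c_{xy}=q_xq_y-\Pp(X_1=x,X_2=y)$ is the matrix of the form $c$. The symbol $\preceq$ denotes the order of quadratic forms. The concavity used in the next proof is known from the theory of hyperbolic polynomials \cite{BGLS}; we include the short argument.

\begin{lemma}\label{L:mono}
Given $X_1=x$, the vector $(X_2,\dots,X_n)$ is a strongly Rayleigh sample. For $n\ge3$, let $c'$ be its matrix. Then
\[
c\succeq0,\qquad c_{xy}\ge-\frac{q_xq_y}{n-1},\qquad c'\preceq\frac{n}{n-2}\,c .
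\]
The second inequality implies that the counts of two different values have nonpositive covariance.
\end{lemma}

\begin{proof}
Let $g(z)=\E\prod_iz_{X_i}$. The conditional generating polynomial is proportional to $\partial_xg$, hence stable. Let $A(g)$ be minus the Hessian of $\log g$ at $\one=(1,\dots,1)$. Direct calculation gives
\begin{equation}\label{eq:A}
A(g)=n\,qq^{\top}+n(n-1)c .
\end{equation}
Off the diagonal, $A(g)$ is minus the covariance matrix of the counts.

Put $\varphi=\partial_xg/g$. If all variables are in the upper half-plane, then $\operatorname{Im}\varphi\le0$, because the zeros of $g$ in the variable $z_x$ lie in the closed lower half-plane. Fix $h$ with positive entries, and let $\psi(t)=\varphi(\one+th)$. This real rational function maps the upper half-plane into the closed lower half-plane, vanishes at infinity, and has no pole in $[0,\infty)$. Its poles are therefore simple and negative, with positive residues:
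\[
\psi(t)=\sum_i\frac{\alpha_i}{t+\lambda_i},\qquad\alpha_i,\lambda_i>0 .
\]
In particular $\psi'(0)\le0$. Letting $h$ tend to a coordinate vector gives $A(g)_{xy}=-\partial_y\varphi(\one)\ge0$, which is the second inequality.

The Cauchy--Schwarz inequality gives $\psi(0)\psi''(0)\ge2\psi'(0)^2$, that is, $(1/\psi)''(0)\le0$. The function $1/\varphi$ is homogeneous of degree one, so its Hessian at $\one$ annihilates $\one$. Any vector can be made positive by adding a multiple of $\one$, so this Hessian is negative semidefinite. The same is then true of the Hessian of $\log(1/\varphi)$, which means that $A(\partial_xg)\preceq A(g)$. Iterating down to degree zero gives $A(g)\succeq0$.

Finally, $c\one=0$, so \eqref{eq:A} gives $n(n-1)c[h]=\min_{t\in\mathbb R}A(g)[h+t\one]$ for every $h$. Hence $c\succeq0$ and $(n-1)(n-2)c'\preceq n(n-1)c$.
\end{proof}

The last lemma is a form of the spectral gap bound of Anari \emph{et al.}\ \cite{ALOV}.

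\begin{lemma}\label{L:ES}
If $m\le n$ and $U$ is a symmetric function of $X_1,\dots,X_m$, then
\[
\Var U\le m\,\E\Var(U\mid X_1,\dots,X_{m-1}).
\]
\end{lemma}

\begin{proof}
Let $U_j=\E[U\mid X_1,\dots,X_j]$ and $d_j=\E(U_j-U_{j-1})^2$. Fix $j<m$ and condition on $X_1,\dots,X_{j-1}$. Then $F=U_{j+1}-U_{j-1}$ is a centered symmetric function of $(X_j,X_{j+1})$. Write $\phi(X_j)=\E[F\mid X_j]=U_j-U_{j-1}$. By Lemma~\ref{L:mono}, $\phi(X_j)$ and $\phi(X_{j+1})$ have nonpositive covariance, so
\[
0\le\E\{F-\phi(X_j)-\phi(X_{j+1})\}^2\le\E F^2-2\E\phi(X_j)^2 .
\]
Averaging gives $d_j+d_{j+1}\ge2d_j$. Thus $\Var U=\sum_jd_j\le md_m$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: comparison with Poisson sampling}

\paragraph{Upper bound.}
Replace $I_k$ by $1-I_k$ where necessary, so that all $r_k\le1/2$. The bound on $\theta_{ij}^2$ and the two identities in Lemma~\ref{L:three} are unaffected by this change. They hold for every conditional law, and they are all that we use.

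Reveal $I_1,I_2,\dots$ in order. Just before $I_k$ is revealed, let $\pi_i$ and $\Delta_{ij}$ denote the current conditional means and covariances. For distinct $i,j\ge k$ put
\[
u_i=\frac{\pi_i-r_i}{\sqrt{r_i}},\qquad b_{ij}=\frac{\Delta_{ij}}{\sqrt{r_ir_j}},\qquad
\Phi=\sum_{i\ge k}u_i^2+9\sum_{\substack{i,j\ge k\\i\ne j}}b_{ij}^2 .
\]
Primes denote the values after $I_k$ is revealed. Let $\rho=\sum_{i>k}b_{ik}^2$ and $d=u_k^2+\rho$. We claim that, for a small absolute constant $\eta$,
\begin{equation}\label{eq:claim}
\Phi<\eta\quad\Longrightarrow\quad\E\min(\Phi',\eta)\le\Phi-d/2 ,
\end{equation}
where the expectation is over $I_k$. The $\chi^2$ divergence at this step is $u_k^2/(1-r_k)\le2d$. So \eqref{eq:claim} and Lemma~\ref{L:stop} give \eqref{eq:T1a}, and the upper bound in \eqref{eq:T1b} follows by taking $r=\pi$.

Below, $u$ and $b$ denote the arrays restricted to indices greater than $k$, with Euclidean norms. Put
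\[
\Phi^\circ=\|u\|^2+9\|b\|^2=\Phi-u_k^2-18\rho\le\Phi-d .
\]
If $\pi_k\in\{0,1\}$, then $\Phi'=\Phi^\circ$ and the claim holds. Otherwise let $\zeta=y\sqrt{r_k}$ and $\vartheta_{ij}=\theta_{ij}/\sqrt{r_ir_jr_k}$. Lemma~\ref{L:three} gives
\begin{equation}\label{eq:update}
u_i'=u_i+b_{ik}\zeta,\qquad b_{ij}'=b_{ij}+\vartheta_{ij}\zeta-b_{ik}b_{jk}\zeta^2 ,
\end{equation}
and, with the Cauchy--Schwarz inequality,
\[
\|\vartheta\|^2\le4\sum_{i\ne j}|b_{ij}b_{ik}b_{jk}|\le4\|b\|\rho\le4\sqrt\eta\,\rho .
\]
Let $L_0=2048$. There are two cases.

\emph{Case 1: $r_k\ge L_0d$.} Then $|\pi_k-r_k|\le r_k/2$, so $\pi_k(1-\pi_k)\ge r_k/8$. Hence $\E\zeta=0$, $\E\zeta^2\le8$ and $\E\zeta^4\le512/r_k$. By \eqref{eq:update}, $\E\|u'\|^2\le\|u\|^2+8\rho$, and
\begin{align*}
\E\|b'\|^2&\le\|b\|^2+2\|b\|\rho\,\E\zeta^2+2\|\vartheta\|^2\E\zeta^2+2\rho^2\E\zeta^4\\
&\le\|b\|^2+(80\sqrt\eta+1024/L_0)\rho\le\|b\|^2+\rho
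\end{align*}
if $80\sqrt\eta\le1/2$. Therefore $\E\Phi'\le\Phi^\circ+17\rho=\Phi-d$.

\emph{Case 2: $r_k<L_0d$.} Since $d\le\Phi<\eta$, we have $\pi_k\le r_k+\sqrt{r_kd}\le2L_0d\le1/2$ for small $\eta$. The event $I_k=1$ thus contributes at most $2L_0d\eta$ to $\E\min(\Phi',\eta)$. On the event $I_k=0$ we have $\zeta^2\le4r_k\le4L_0d$. By \eqref{eq:update},
\[
\|u'-u\|\le2\sqrt{L_0}\,d,\qquad\|b'-b\|\le\bigl(4\sqrt{L_0}\,\eta^{1/4}+4L_0\eta\bigr)d .
\]
So on this event $\sqrt{\Phi'}\le\sqrt{\Phi^\circ}+L_1d$, with an absolute constant $L_1$ valid for all $\eta\le1$. Altogether,
\[
\E\min(\Phi',\eta)\le\Phi^\circ+\bigl(2L_0\eta+2L_1\sqrt\eta+L_1^2\eta\bigr)d\le\Phi-d/2
\]
for small $\eta$. This proves \eqref{eq:claim}.

\paragraph{Lower bounds.}
Return to the original indicators. Pad $S$ with $N-|S|$ copies of a dummy label, and list the $N$ labels in random order. By homogenization this is a strongly Rayleigh sample. By Lemma~\ref{L:mono}, $I_k$ has nonpositive covariance with every other indicator and with $N-|S|$. Hence $\sum_{\ell\ne k}|\Delta_{k\ell}|\le\pi_k$. By Lemma~\ref{L:ES}, every statistic $U$ satisfies
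\begin{equation}\label{eq:poinc}
\Var_PU\le\E\sum_{k\in S}\{U(S)-U(S\setminus\{k\})\}^2 .
\end{equation}

Put $\beta_{k\ell}=-\Delta_{k\ell}/(\pi_k\pi_\ell)\in[0,1]$ and $U=\sum_{k\ne\ell}\beta_{k\ell}(I_k-\pi_k)(I_\ell-\pi_\ell)$. Under $R_\pi$, $U$ has mean $0$ and variance at most $2D$. Under $P$ it has mean $-D$.

Let $d_k=\sum_{\ell\ne k}\beta_{k\ell}^2\pi_\ell$. Then $d_k\le\sum_{\ell\ne k}|\Delta_{k\ell}|/\pi_k\le1$ and $\sum_k\pi_kd_k=D$. Given $I_k=1$, the sum $\sum_{\ell\ne k}\beta_{k\ell}(I_\ell-\pi_\ell)$ has mean $-d_k$. Its conditional variance is at most $d_k$, because the conditional covariances are nonpositive and $\E[I_\ell\mid I_k=1]\le\pi_\ell$. So \eqref{eq:poinc} gives
\[
\Var_PU\le4\sum_k\pi_k(d_k^2+d_k)\le8D .
\]
Apply Lemma~\ref{L:test} with $\Gamma=D$ and $V\le10D$. \qed

\subsection{Proof of Theorem \ref{T2}: comparison with independent draws}

Take increasing finite partitions that generate the $\sigma$-field. The Hellinger and $\chi^2$ divergences of the discretized laws increase to those of the original laws. Discretization restricts $c$ to a subspace of $L_2(Q)$, so it does not increase $\|c\|$ or $\tr c$. We may therefore assume that the state space is finite. We may also assume that all $Q_x>0$: if $\chi^2(P_1\|Q)<\infty$, points with $Q_x=0$ never occur.

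\paragraph{One step.}
Fix $j\le m-2$ and condition on $X_1,\dots,X_j$. Put $M=n-j$ and $l=m-j$. Let $q$ and $c$ now refer to the remaining $M$ variables, and define
\[
e_x=\frac{q_x-Q_x}{\sqrt{Q_x}},\qquad u=\|e\|^2=\chi^2(q\|Q),\qquad b_{xy}=\frac{c_{xy}}{\sqrt{Q_xQ_y}} .
\]
Primes denote the values after $X_{j+1}$ is revealed, and $\|b\|$ is the Hilbert--Schmidt norm. If $X_{j+1}=x$, then $e'=e+\xi$ with $\xi=-(\sqrt{Q_x}/q_x)\,b_{\cdot x}$.

Call $x$ \emph{bad} if $q_x<Q_x/2$, and \emph{good} otherwise. The bad set has $Q$-measure at most $4u$, and hence $q$-measure at most $2u$. Since $c\one=0$,
\[
\bigl\|\E[\xi;\text{good}]\bigr\|=\Bigl\|\sum_{x\text{ bad}}\sqrt{Q_x}\,b_{\cdot x}\Bigr\|\le2\|b\|\sqrt u .
\]
Also $\E[\xi\xi^\top;\text{good}]\preceq2b^2$. Therefore
\begin{equation}\label{eq:u}
\E[u';\text{good}]\le u+4\|b\|u+2\|b\|^2 .
\end{equation}

Because $b\succeq0$, we have $b_{\cdot x}b_{\cdot x}^\top\preceq b_{xx}b$. Together with $c_{xx}\le q_x^2$, this shows that $\xi\xi^\top\preceq b$ for every possible $x$; we use this for bad $x$. For $M\ge3$, the law of total covariance gives $\E b'=b+\E\xi\xi^\top$, and so
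\begin{equation}\label{eq:b}
\E b'\preceq(1+2u)b+2b^2 .
\end{equation}
By Lemma~\ref{L:mono}, $0\preceq b'\preceq Mb/(M-2)$. Hence $\|b'\|^2\le M\tr(b'b)/(M-2)$. The right side is linear in $b'$, so \eqref{eq:b} applies:
\begin{equation}\label{eq:b2}
\E\|b'\|^2\le\frac{M}{M-2}\,(1+2u+2\|b\|)\,\|b\|^2 .
\end{equation}

We use Lemma~\ref{L:stop} with $\eta=1/25$, $a=1$ and two different potentials. For both, we set $\Phi_m=0$, and for $j<m$ the potential $\Phi_j$ is reset to $\eta$ after a bad draw. Bad draws then contribute at most $2\eta u$ to $\E\min(\Phi',\eta)$. Otherwise both potentials equal $2u$ at $j=m-1$, so the hypothesis of the lemma holds at the last step.

\paragraph{The Hilbert--Schmidt bound.}
Let $\sigma_j=2\sum_{i=j+1}^{m-1}(n-i)^{-1}$, $G=M(M-1)\|b\|^2$ and
\[
\Phi_j=2lu+\sigma_j^2G .
\]
The last term is absent when $j=m-1$. Note that $\sigma_j-\sigma_{j+1}=2/(M-1)$ and $\sigma_j\ge2(l-1)/(M-1)$. If $\Phi_j<\eta$, then $(M-1)\sigma_j\|b\|\le\sqrt\eta$, and therefore $(l-1)\|b\|\le\sqrt\eta/2$. By \eqref{eq:u} and \eqref{eq:b2},
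\begin{align*}
\E\min(\Phi_{j+1},\eta)
&\le2\eta u+2(l-1)\bigl(u+4\|b\|u+2\|b\|^2\bigr)+\sigma_{j+1}^2G\,(1+2u+2\|b\|)\\
&\le(2l-2+4\sqrt\eta+4\eta)\,u+G\Bigl\{\sigma_{j+1}^2+\frac{2(\sigma_j+\sigma_{j+1})}{M-1}\Bigr\}\\
&\le(2l-1)u+\sigma_j^2G=\Phi_j-u .
\end{align*}
In the second line we used $4(l-1)\|b\|^2\le2G\sigma_j/(M-1)$ and $\sigma_{j+1}\|b\|\le1/(M-1)$. The initial value satisfies $\Phi_0\le2m\chi^2(P_1\|Q)+4\Lambda^2\|c\|^2$.

\paragraph{The trace bound.}
For $l\ge2$ let $\Phi_j=2lu+l\tr b$. If $\Phi_j<\eta$, then $\|b\|\le\tr b\le\eta/l$. By \eqref{eq:u} and \eqref{eq:b},
\[
\E\min(\Phi_{j+1},\eta)\le(2l-2+12\eta)\,u+(l-1+6\eta)\tr b\le\Phi_j-u .
\]
The initial value is $2m\chi^2(P_1\|Q)+m\tr c$. This completes the proof of \eqref{eq:T2a}. For $Q=P_1$ we have $\|c\|^2=\chi^2(P_2\|P_1^2)$, which gives the upper bound in \eqref{eq:T2b}.

\paragraph{Lower bounds.}
Let $q=P_1$ and $\beta(x,y)=c_{xy}/(q_xq_y)$, so that $P_2$ has density $1-\beta$ with respect to $P_1^2$. By Lemma~\ref{L:mono}, $-1/(n-1)\le\beta\le1$. Also $\sum_y\beta(x,y)q_y=0$. Consequently
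\[
d(x):=\sum_y\beta(x,y)^2q_y\le\sum_y|\beta(x,y)|q_y\le\frac2{n-1}.
\]
The statistic $U=\sum_{i<j\le m}\beta(X_i,X_j)$ has mean $0$ and variance $s$ under $P_1^m$, and mean $-s$ under $P_m$. Given $X_m=x$, the sum $\sum_{i<m}\beta(X_i,x)$ has mean $-(m-1)d(x)$. Its terms have nonpositive covariances by Lemma~\ref{L:mono}, and $1-\beta\le2$, so its variance is at most $2(m-1)d(x)$. Its second moment is thus at most $4(m-1)d(x)$. By Lemma~\ref{L:ES},
\[
\Var_{P_m}U\le4m(m-1)\,\E d(X_m)=8s .
\]
Apply Lemma~\ref{L:test} with $\Gamma=s$ and $V\le9s$. \qed

\section{Proofs of Theorem \ref{T3}, Corollaries \ref{C1}, \ref{C2} and Result \ref{R1}}

We first verify \eqref{eq:labels}. Let $\Omega$ be the matrix with zero diagonal and other entries $-\Delta_{k\ell}/\sqrt{\pi_k\pi_\ell}$, and let $v$ be the unit vector with entries $\sqrt{\pi_k/n}$. In the natural orthonormal basis of $L_2(P_1)$, the form $(n-1)c$ of the selected labels has matrix
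\begin{equation}\label{eq:omega}
\Omega+\operatorname{diag}(\pi)-vv^\top .
\end{equation}
Since the size is fixed, $\{\Omega+\operatorname{diag}(\pi)\}v=v$. Since $\|\Omega\|^2=D$, this gives \eqref{eq:labels}. It also gives
\begin{equation}\label{eq:omega2}
\|\Omega-vv^\top\|^2=D-1+\frac2n\sum_k\pi_k^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

Given $\G$, the selected responses $X_1,\dots,X_n$ form a strongly Rayleigh sample with marginal law $\widehat Q=n^{-1}\sum_k\pi_kK(Z_k,\cdot)$. Let $c$ be its form, which is random. The elements $w(Z_k)\{\mathrm dK(Z_k,\cdot)/\mathrm dQ-1\}$ of $L_2(Q)$ are i.i.d.\ and centered, and $\sum_kw(Z_k)\ge N\inf w$. Hence
\begin{equation}\label{eq:first}
n\,\E\chi^2(\widehat Q\|Q)\le C'\kappa\,n/N\to0 .
\end{equation}
For bounded $h$, conditioning on $\G$ and using \eqref{eq:first} gives
\begin{equation}\label{eq:var}
\frac1n\Var\sum_{i=1}^nh(X_i)=\Var_Qh-(n-1)\E c[h]+o(1).
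\end{equation}

Assume (i). Then $\sqrt n\{F_\gamma(\alpha)-F_s(\alpha)\}$ has the same normal limit as under $Q^n$. Therefore $\liminf n\Var F_\gamma(\alpha)\ge F_s(\alpha)\{1-F_s(\alpha)\}$. Since $c\succeq0$, \eqref{eq:var} gives the reverse inequality for the upper limit. This proves (ii).

Assume (ii). By \eqref{eq:var}, $n\E c[h]\to0$ for indicators of half-lines. Since $h\mapsto(\E c[h])^{1/2}$ is a seminorm that vanishes on constants, the same holds on the linear span of these indicators and the constants. Choose an orthonormal basis $1,\psi_1,\psi_2,\dots$ of $L_2(Q)$ inside this span.

Write $Kh(z)=\int h(y)K(z,\mathrm dy)$. By A\ref{A2}, $h\mapsto Kh(Z_k)$ is almost surely a bounded functional on $L_2(Q)$. By A\ref{A0}, $c[h]$ is minus the conditional covariance of the values of $Kh$ at two selected units. The sum of $Kh$ over the sample has nonnegative variance, so
\begin{equation}\label{eq:dom}
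(n-1)c[h]\le\frac1n\sum_k\pi_k\{Kh(Z_k)\}^2 .
\end{equation}
Hence $(n-1)\E c[\psi_j]\le C'\int(K\psi_j)^2\,\mathrm d\mu$. By Parseval's identity, these integrals add up to $\kappa<\infty$. Dominated convergence gives
\[
n\,\E\tr c=\sum_jn\,\E c[\psi_j]\to0 .
\]
Apply the trace bound in \eqref{eq:T2a} given $\G$, with $m=n$. By convexity of $H^2$ and \eqref{eq:first},
\[
H^2(P_\gamma,Q^n)\le C\,\E\{n\chi^2(\widehat Q\|Q)+n\tr c\}\to0 .
\]
This proves (i).

Finally, suppose that $D\to1$ in probability. Since $\max_k\pi_k\to0$, \eqref{eq:omega2} shows that the operator norm of \eqref{eq:omega} tends to zero in probability. So $(n-1)c[h]\to0$ in probability for bounded $h$. This quantity is bounded by \eqref{eq:dom}, so its mean tends to zero, and \eqref{eq:var} gives (ii). \qed

\subsection{Proof of Corollary \ref{C1}}

Put $r_k=nw(Z_k)/(N\E w)$ and $t_k=t(Y_k)$. If units are kept independently with probabilities $t_kr_k$, the responses kept have law $Q^t$ exactly. Given $\G$ and the responses, the thinned design is strongly Rayleigh, with means $t_k\pi_k$ and covariances $t_kt_\ell\Delta_{k\ell}$. Apply \eqref{eq:T1a} to the units with $t_k>0$. By convexity and data processing,
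\[
H^2(P^t,Q^t)\le\frac C{\delta^2}\,\E\biggl\{\sum_kt_kr_k\Bigl(\frac{\pi_k}{r_k}-1\Bigr)^2+\sum_{k\ne\ell}\frac{t_kt_\ell\Delta_{k\ell}^2}{r_kr_\ell}\biggr\}.
\]
The ratio $\pi_k/r_k=N\E w/\sum_\ell w(Z_\ell)$ is bounded. Given $(Y_k,Z_k)$, its mean squared deviation from one is at most $C'/N$. Since $\E t_kr_k=\nu/N$, the first sum has mean at most $C'\nu/N$. In case (a), the second sum is at most $C't^2D$, and $t=\nu/n$. In case (b), it is at most $C'B^2n^{-2}\sum_{k\ne\ell}t_kr_kt_\ell r_\ell$, whose mean is at most $C'B^2(\nu/n)^2$. \qed

\subsection{Proof of Corollary \ref{C2}}

By \eqref{eq:T2b} and \eqref{eq:labels}, the first term of the bound controls the squared Hellinger distance between $P_\gamma$ and the law of the responses under sampling with replacement.

Consider $n$ draws with replacement, restricted to the event that the labels are distinct. The design variables drawn then have density
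\[
\frac{N!}{(N-n)!}\,(\E w)^n\,\E\Bigl\{\sum_{i\le n}w(z_i)+\sum_{k>n}w(Z_k)\Bigr\}^{-n}
\]
with respect to $\mu^n$. By Jensen's inequality, this is at least
\[
\frac{N!}{(N-n)!}\Bigl(N+\frac{n\sup w}{\E w}\Bigr)^{-n}\ge1-\frac{C'n^2}N .
\]
The law of the responses under sampling with replacement is therefore within $C'n^2/N$ of $Q^n$ in total variation. The triangle inequality for $H$ completes the proof. \qed

\subsection{Proof of Result \ref{R1}}

With probability tending to one, $\max_kp_k$ stays away from one. The density of Sampford's design with respect to the conditional Poisson design is then proportional to $n^{-1}\sum_{k\in S}(1-p_k)$. This factor is bounded below. Its variance is $O(n^{-1})$, because the covariances are nonpositive. So the two designs are at distance $o(1)$, and we treat only the conditional Poisson design. If $w(Y_1)$ is degenerate, this is simple random sampling and there is nothing to prove.

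Put $r(y)=nw(y)/(N\E w)$, $r_k=r(Y_k)$ and $o_k=r_k/(1-r_k)$. Let $R$ be the joint law of the responses and of independent Bernoulli$(r_k)$ indicators, conditioned on $|S|=n$. Under $R$, given $S$, all responses are independent. The selected ones have law $Q$, and the others have the law $Q_0$ proportional to $\{1-r(y)\}\Pp(Y_1\in\mathrm dy)$. Define the centered sums
\begin{gather*}
T=n^{-1/2}\sum_{k\in S}\Bigl(r_k-\int r\,\mathrm dQ\Bigr),\qquad
V=n^{-1/2}\sum_{k\notin S}\Bigl(r_k-\int r\,\mathrm dQ_0\Bigr),\\
W=n^{-1/2}\Bigl(\sum_{k\notin S}o_k-n\Bigr).
\end{gather*}
They are bounded in probability under $R$, and $\sum_kr_k=n+\sqrt n(T+V)$. Thus $p_k=(1+\varepsilon)r_k$ with $\varepsilon=-n^{-1/2}(T+V)+O_P(n^{-1})$.

When $\max_kp_k<1$, the true joint law has the following density with respect to $R$:
\[
\Xi_\gamma=\frac{\Pp\{\operatorname{Binomial}(N,n/N)=n\}}{R_p(|S|=n)}\,(1+\varepsilon)^n\prod_{k\notin S}(1-\varepsilon o_k).
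\]
Let $\bar\pi=\int\pi\,\mathrm dQ$ and $a=\int(1-\pi)^{-1}\,\mathrm dQ$. The numerator and denominator are the probabilities that a sum of independent Bernoulli variables equals its mean. By the local limit theorem for such sums (see \cite{Hajek}), their ratio is asymptotic to the inverse ratio of the standard deviations. Expanding the remaining factors to second order in $\varepsilon$ gives
\begin{equation}\label{eq:Xi}
\Xi_\gamma=\Bigl(\frac{1-\bar\pi}{1-\tau}\Bigr)^{1/2}\exp\Bigl\{(T+V)W-\frac a2(T+V)^2\Bigr\}+o_P(1)
\end{equation}
under $R$. If $\tau=0$, then $T$, $V$ and $W$ have variances $O(n/N)$. So $\Xi_\gamma\to1$ in probability, and Scheff\'e's lemma proves the result.

Let $\tau>0$. Then $(T,V,W)$ is asymptotically normal, and $(V,W)$ is independent of the selected responses. The limiting second moments are
\begin{align*}
\Var T&=\Var_Q\pi=:\lambda^2, &
\Var V&=\int\pi(1-\pi)\,\mathrm dQ-\frac{\tau(1-\bar\pi)^2}{1-\tau}=:v,\\
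\Cov(V,W)&=\frac{\bar\pi-\tau}{1-\tau}=:\rho, &
\Var W&=a-\frac1{1-\tau}.
\end{align*}
Let $\Xi$ be the main term of \eqref{eq:Xi} evaluated at the normal limit. Integrate first over $W$ and then over $x=t+V$. Since $v+(1-\rho)^2(1-\tau)=(1-\bar\pi)\sigma^2$, we obtain
\begin{align*}
\E[\Xi\mid T=t]
&=\Bigl(\frac{1-\bar\pi}{1-\tau}\Bigr)^{1/2}\int\phi_v\bigl((1-\rho)x-t\bigr)\exp\Bigl\{-\frac{x^2}{2(1-\tau)}\Bigr\}\,\mathrm dx\\
&=\frac1\sigma\exp\Bigl\{-\frac{t^2}{2(1-\bar\pi)\sigma^2}\Bigr\},
\end{align*}
where $\phi_v$ is the $\mathcal N(0,v)$ density. The last expression is the density of $\mathcal N(0,\lambda^2\sigma^2)$ with respect to $\mathcal N(0,\lambda^2)$.

In particular $\E\Xi=1$, so the densities $\Xi_\gamma$ are uniformly integrable. Now $\mathrm dP_\gamma/\mathrm dQ^n$ is the conditional expectation of $\Xi_\gamma$ under $R$, given the selected responses. Truncate \eqref{eq:Xi} at a fixed level, pass to the limit using the independence of $(V,W)$ from the selected responses, and let the level grow. This gives
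\[
\TV(P_\gamma,Q^n)\to\tfrac12\,\E\bigl|\E[\Xi\mid T]-1\bigr|=\TV\bigl(\mathcal N(0,\sigma^2),\mathcal N(0,1)\bigr),
\]
as claimed. \qed

\end{document}
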